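\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{{\bf (#1)}}
\newcommand{\toexp}{\xrightarrow{\exp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[Gaussian deviations and optimal steps]{Gaussian deviations for the decreasing step Euler scheme: sharp variance and optimal range of steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

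\begin{abstract}
Let $\nu_n$ be the weighted empirical measure of the Euler scheme with steps $\gamma_k\asymp k^{-\theta}$ for an ergodic diffusion with generator $\cA$. Honor\'e proved a concentration inequality for $\nu_n(\cA\varphi)$ with the variance of the central limit theorem, assuming that $\varphi\in\cC^{3,\beta}$, that $\theta>1/(2+\beta)$ and that a second Poisson equation has a smooth solution. We remove the last hypothesis, prove the matching lower bound and find the best threshold for $\theta$. For $\varphi$ of regularity $s\in(2,4]$, it is $1/(s-1)$ for general innovations and $1/\min(s,3)$ for innovations satisfying a Doeblin condition, such as Gaussian ones. The coefficients are only Lipschitz and the diffusion may be degenerate. In the uniformly elliptic case with Gaussian innovations, Lipschitz sources are covered for all $\theta>1/3$, instead of $\theta>1/2$. The gain comes from a time reversal of the scheme.
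\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the problem}
Let $W$ be an $r$-dimensional Brownian motion. We study the approximation of the invariant measure $\nu$, assumed unique, of the $\R^d$-valued diffusion
\begin{equation}\label{sde}
dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t,
\end{equation}
whose generator is $\cA\varphi=\langle b,\nabla\varphi\rangle+\frac12\Tr(\Sigma D^2\varphi)$, with $\Sigma=\sigma\sigma^*$. The algorithm of Lamberton and Pag\`es \cite{LP} uses steps $\gamma_k\asymp k^{-\theta}$, $\theta\in(0,1]$, and i.i.d.\ innovations $(U_k)$:
\begin{equation}\label{scheme}
X_k=X_{k-1}+\gamma_kb(X_{k-1})+\sqrt{\gamma_k}\,\sigma(X_{k-1})U_k,\qquad
\nu_n=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\delta_{X_{k-1}},\qquad \Gamma_n=\sum_{k=1}^n\gamma_k .
\end{equation}
When $f-\nu(f)=\cA\varphi$, the normalized error on $\nu(f)$ and the integrated \emph{carr\'e du champ} are
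\[
Z_n=Z_n(\varphi):=\sqrt{\Gamma_n}\,\nu_n(\cA\varphi),\qquad \varsigma^2:=\nu(|\sigma^*\nabla\varphi|^2).
\]
For smooth $\varphi$ and $\theta>1/3$, the law of $Z_n$ converges to $\mathcal N(0,\varsigma^2)$. For $\theta\le1/3$ a bias appears \cite{LP}. Since $\Gamma_n\asymp n^{1-\theta}$ for $\theta<1$, one wants $\theta$ as small as possible.

Honor\'e, Menozzi and Pag\`es \cite{HMP} obtained Gaussian concentration for $Z_n$, with variance $\|\sigma\|_\infty^2\|\nabla\varphi\|_\infty^2$. Honor\'e \cite{H} reached the variance $\varsigma^2$ for deviations of size $o(\sqrt{\Gamma_n})$. His proof needs a smooth solution $\vartheta$ of the second Poisson equation
\begin{equation}\label{second}
\cA\vartheta=|\sigma^*\nabla\varphi|^2-\varsigma^2 .
\end{equation}
Both papers require $\varphi\in\cC^{3,\beta}$ and $\theta>1/(2+\beta)$. For Lipschitz $f$ they require $\theta>1/2$, together with ellipticity, a confluence condition and a structure condition on $\Sigma$.

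We prove the sharp inequality without \eqref{second}, together with a lower bound of the same form. We also determine how small $\theta$ may be. The answer depends on whether the law of the innovations dominates a multiple of Lebesgue measure on some ball (Doeblin condition). The table gives the thresholds that $\theta$ must exceed, for $\beta\in(0,1]$.
\begin{center}
\begin{tabular}{l|c|c|c}
 & \cite{H} & general innovations & Doeblin innovations\\ \hline
$\varphi\in\cC^{3,\beta}$ & $1/(2+\beta)$, with \eqref{second} & $1/(2+\beta)$ & $1/3$\\
$\varphi\in\cC^{2,\beta}$ & not covered & $1/(1+\beta)$ & $1/(2+\beta)$\\
$f$ Lipschitz, $\Sigma$ elliptic & $1/2$, with confluence & $1/2$ & $1/3$
\end{tabular}
\end{center}
No entry of the last two columns can be lowered, even for uniformly elliptic diffusions on $\R$. For a Lipschitz source and Gaussian innovations, the width of the confidence intervals improves from almost $n^{-1/4}$ to almost $n^{-1/3}$.

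Let us mention some related work. For schemes with a constant step tending to zero, Ganguly and Sundar \cite{GS} proved a moderate deviation principle. Lu, Tan and Xu \cite{LTX} and Fan, Hu and Xu \cite{FHX} obtained Cram\'er-type estimates for additive noise, which in their setting are finer than logarithmic asymptotics. Jin \cite{J} recently proved a large deviation principle for the backward Euler scheme with smooth elliptic coefficients. For decreasing steps, Pei and Xu \cite{PX} proved central limit theorems for unweighted averages of Lipschitz functions, with additive noise and $\theta>1/2$. For Lipschitz coefficients, a Lipschitz source and $1/3<\theta\le1/2$, we know of no earlier result, even at the level of the central limit theorem.

Section \ref{s:ass} contains the assumptions and the known results. The main theorem is stated in Section \ref{s:main} and reduced there to five lemmas, which are proved in Section \ref{s:tech}. Section \ref{s:reg} treats H\"older and Lipschitz sources, and Section \ref{s:opt} gives the counterexamples.

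\section{Assumptions and Existing Results}\label{s:ass}
\subsection{General notations}
We write $\Gamma_n^{(\ell)}=\sum_{k\le n}\gamma_k^\ell$, $w(x)=(1+|x|^2)^{1/2}$ and $\bar\Phi(x)=\P[\mathcal N(0,1)\ge x]$. The constants $c,C>0$ may change from line to line and never depend on $n$ or $k$. With $U$ a copy of $U_1$ and $0<\gamma\le\sup_k\gamma_k$, we set
\[
F_\gamma(x,u)=x+\gamma b(x)+\sqrt\gamma\,\sigma(x)u,\qquad P_\gamma h(x)=\E\,h(F_\gamma(x,U)).
\]
For a $\cC^2$ function $\phi$, the second order Taylor remainder is
\[
\cR^\phi_y(\zeta)=\phi(y+\zeta)-\phi(y)-\langle\nabla\phi(y),\zeta\rangle-\tfrac12D^2\phi(y)[\zeta,\zeta].
\]

Let $j\ge0$ be an integer and $\beta\in(0,1]$. As in \cite{H}, $\cC^{j,\beta}$ consists of the $\cC^j$ functions with bounded derivatives of orders $1,\dots,j$ and with $\beta$-H\"older $j$-th derivatives. We use the larger space $\cC_w^{j+\beta}$ of the $\cC^j$ functions $h$ such that
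\[
|D^ih(x)|\le Cw(x)\quad(0\le i\le j),\qquad |D^jh(x)-D^jh(y)|\le C\big(w(x)+w(y)\big)|x-y|^\beta .
\]
Its norm is the best constant $C$. The spaces $\cC_w^s$ decrease as $s$ increases.

\subsection{Hypotheses}
\begin{itemize}
\item[\A{C1}] $\E\exp(\lambda_0|X_0|^2)<\infty$ for some $\lambda_0>0$.
\item[\A{I}] The $U_k$ are i.i.d.\ with law $\mu$ on $\R^r$ and independent of $X_0$. They have mean zero, identity covariance and zero third moments, and $\E\exp(\lambda_0|U|^2)<\infty$ for some $\lambda_0>0$.
\item[\A{C2}] $b$ and $\sigma$ are Lipschitz, and $\sigma$ is bounded.
\item[\A{L$_V$}] There is a $\cC^2$ function $V$, with bounded Hessian, $\inf V>0$ and $V(x)\to\infty$ as $|x|\to\infty$, such that $|\nabla V|^2+|b|^2\le CV$ and $\cA V\le-\alpha V+\beta_V$ for some $\alpha,\beta_V>0$.
\item[\A{U}] Equation \eqref{sde} has exactly one invariant probability measure $\nu$.
\end{itemize}
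We say that \A{H} holds if these five conditions hold and $\gamma_k\asymp k^{-\theta}$ with $\theta\in(0,1]$. It is in force throughout. We write $V_k=V(X_k)$. Two further conditions will be invoked explicitly.
\begin{itemize}
\item[\A{T$_s$}] For a given $s\in(2,4]$: $\varphi\in\cC_w^s$ and $\langle b,\nabla\varphi\rangle\in\cC_w^{\min(s-2,1)}$.
\item[\A{D}] There are an open ball $\cO\subset\R^r$ and $c>0$ such that $\mu(dv)\ge c\,\one_{\cO}(v)\,dv$.
\end{itemize}
Condition \A{I} is weaker than the Gaussian concentration property assumed in \cite{HMP,H}. Every $\varphi\in\cC^{j,\beta}$, $j\in\{2,3\}$, satisfies \A{T$_{j+\beta}$}. Condition \A{D} holds for Gaussian and for uniform innovations. It does not involve $\sigma$, which may be degenerate.

\begin{remark}
One has $V\asymp w^2$, and we use this freely. The upper bound follows from the bound on $D^2V$. For the lower bound, outside a compact set the flow $\dot x=b(x)$ satisfies $\frac d{dt}\sqrt V\le-\frac\alpha4\sqrt V\le-c|\dot x|$. Started from $x$, it therefore reaches that compact set along a path of length at most $C\sqrt{V(x)}$.
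\end{remark}

\subsection{Related existing results}
\begin{theo}[{\cite[Theorem 10]{LP}}]\label{t:LP}
Let $\gamma_k=\gamma_1k^{-\theta}$, let $\varphi\in\cC^4$ have bounded derivatives of orders $1$ to $4$, and put
\[
\mathfrak b=-\nu\Big(\tfrac12D^2\varphi[b,b]+\tfrac12\E D^3\varphi[b,\sigma U,\sigma U]+\tfrac1{24}\E D^4\varphi[(\sigma U)^{\otimes4}]\Big).
\]
If $\theta\ge1/3$, then $Z_n$ converges in law to $\mathcal N(\tilde\gamma\mathfrak b,\varsigma^2)$, where $\tilde\gamma=\lim\Gamma_n^{(2)}/\sqrt{\Gamma_n}$ is zero for $\theta>1/3$ and positive for $\theta=1/3$. If $\theta<1/3$, then $\sqrt{\Gamma_n}Z_n/\Gamma_n^{(2)}\to\mathfrak b$ in probability.
\end{theo}

\begin{theo}[{\cite[Theorem 3]{H}}]\label{t:H}
Assume moreover that $\mu$ has the Gaussian concentration property and that the steps are small enough. Let $\varphi,\vartheta\in\cC^{3,\beta}$ satisfy \eqref{second}, with $\langle b,\nabla\varphi\rangle$ and $\langle b,\nabla\vartheta\rangle$ Lipschitz. If $\theta>1/(2+\beta)$ and $a=o(\sqrt{\Gamma_n})$, then
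\[
\P[|Z_n|\ge a]\le2C_n\exp\Big(-c_n\frac{a^2}{2\varsigma^2}\Big),\qquad\text{with } c_n,C_n\to1 .
\]
\end{theo}

\section{Main results}\label{s:main}

\begin{theo}[Two-sided Gaussian deviation bounds]\label{t:main}
Assume \A{H}. Let $\varphi$ satisfy \A{T$_s$} for some $s\in(2,4]$, with $\varsigma>0$. Suppose that
\begin{itemize}
\item[(a)] $\theta>1/(s-1)$, or
\item[(b)] \A{D} holds and $\theta>1/\min(s,3)$.
\end{itemize}
Then for every $\eps\in(0,1)$ there are $\eta>0$ and $n_0$ such that, for all $n\ge n_0$ and $0\le a\le\eta\sqrt{\Gamma_n}$,
\begin{equation}\label{main}
\bar\Phi(a/\varsigma)^{1+\eps}\le\P[\pm Z_n\ge a]\le\bar\Phi(a/\varsigma)^{1-\eps}.
\end{equation}
In particular, for the same $n$ and $a$,
\begin{equation}\label{conc}
\P[|Z_n|\ge a]\le2^\eps\exp\Big(-(1-\eps)\frac{a^2}{2\varsigma^2}\Big).
\end{equation}
Moreover, there are $c,C>0$ such that $\P[|Z_n|\ge a]\le Ce^{-ca^2}$ for all $n\ge1$ and $a\ge0$.
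\end{theo}

\begin{remark}
If $a=o(\sqrt{\Gamma_n})$, one may let $\eps=\eps_n$ decrease slowly to $0$. Case (a) with $s=3+\beta$ then gives the inequality of Theorem \ref{t:H}, without $\vartheta$ and with prefactor $C_n$ instead of $2C_n$. The lower bound shows that the variance cannot be improved. The bounds \eqref{main} contain both the central limit theorem and the moderate deviation principle.
\end{remark}

\begin{remark}
The constants $\eta$ and $n_0$ are not explicit, because the qualitative assumption \A{U} enters through a compactness argument. When $\vartheta$ exists, that argument can be bypassed for the function $|\sigma^*\nabla\varphi|^2$ by taking $h=\vartheta$ in Step 1 of the proof of Lemma \ref{l:erg}. We also leave open the case where $\theta$ equals the threshold, except when the threshold is $1/3$ (see Section \ref{s:opt}).
\end{remark}

\subsection{User's guide to the proof}
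We start from the identity
\begin{equation}\label{dec}
\sqrt{\Gamma_n}\,Z_n=\varphi(X_n)-\varphi(X_0)-M_n-\sum_{k=1}^nB_{\gamma_k}(X_{k-1}),
\end{equation}
where $M_n=\sum_{k\le n}\big(\varphi(X_k)-P_{\gamma_k}\varphi(X_{k-1})\big)$ is a martingale and $B_\gamma=P_\gamma\varphi-\varphi-\gamma\cA\varphi$ is the local bias.

\emph{The martingale.} Its conditional cumulants add up to about $\frac{\lambda^2}2\Gamma_n\nu_n(|\sigma^*\nabla\varphi|^2)$. It is therefore enough that $\nu_n(|\sigma^*\nabla\varphi|^2)$ be close to $\varsigma^2$ outside an event of probability $e^{-c\Gamma_n}$, for some $c>0$, however small. Uniqueness of $\nu$ already gives this. We combine the identification of limit points used in \cite{LP} with the compactness argument familiar from Donsker--Varadhan upper bounds.

\emph{The bias.} Taylor's formula gives $B_\gamma=O(\gamma^{s/2})$, which suffices in case (a). In case (b) we gain a factor $\sqrt\gamma$ in the sum. The main part of $B_{\gamma_{k+1}}(y)$ is written as $\int H_k(y,v)\mu(dv)$, with $H_k$ chosen so that $H_k(X_k,U_k)$ is almost a martingale increment. What remains is
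\[
\sum_k\Big(H_k(X_k,U_k)-\int H_k(X_k,v)\,\mu(dv)\Big).
\]
This would be a \emph{backward} martingale if $X_n$ were independent of the innovations. That is the case, up to Jacobians, for the scheme started from Lebesgue measure. The change of measure costs a factor $e^{C\Gamma_n}$, which is affordable precisely when $\sum_k\gamma_k^s<\infty$.

Forward and backward martingales are combined in this way, for symmetric processes, by Lyons and Zheng \cite{LZ}. That Jacobians control regularity along the noise, even for degenerate equations, is the theme of \cite{BBP}. Bally and Rey \cite{BR} use \A{D} to regularize approximation schemes.

\subsection{Technical lemmas and proof of the main result}
We write $\xi_n\toexp0$ if for every $\eps>0$ there is $c>0$ such that $\P[|\xi_n|>\eps]\le e^{-c\Gamma_n}$ for large $n$.

Given a sequence $1\le a_n=o(\sqrt{\Gamma_n})$, we call events $E_n$ \emph{rare} if $a_n^{-2}\log\P[E_n]\to-\infty$. This holds if $\P[E_n]\le Ce^{-c\Gamma_n}$ or $\P[E_n]\le Ce^{-ca_n\sqrt{\Gamma_n}}$, and it is preserved by finite unions. We call $(\xi_n)$ \emph{negligible} if $\{|\xi_n|>\eps a_n\sqrt{\Gamma_n}\}$ is rare for every such sequence and every $\eps>0$.

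The first bound of the next lemma is \cite[Proposition 1]{HMP}, under slightly weaker assumptions.

\begin{lemme}[Lyapunov estimates]\label{l:lyap}
There are $c,C>0$ such that $\sup_n\E e^{cV_n}\le C$ and, for every $n$ and every nonincreasing sequence $(\rho_k)$ in $[0,1]$,
\begin{equation}\label{lyap}
\E\exp\Big(c\sum_{k\le n}\rho_k\gamma_kV_{k-1}\Big)\le C\exp\Big(C\sum_{k\le n}\rho_k\gamma_k\Big).
\end{equation}
Consequently, for all $y\ge0$,
\begin{equation}\label{tail}
\P\Big[\sum_{k\le n}\rho_k\gamma_kV_{k-1}>C\sum_{k\le n}\rho_k\gamma_k+y\Big]\le Ce^{-cy}.
\end{equation}
\end{lemme}

\begin{lemme}[Exponential ergodic theorem]\label{l:erg}
One has $\nu(V)<\infty$, and $\nu_n(g)-\nu(g)\toexp0$ for every continuous $g$ with $|g|\le CV$.
\end{lemme}

\begin{lemme}[Laplace transform of the martingale]\label{l:mart}
Under \A{T$_s$}, for every real sequence $t_n=o(\sqrt{\Gamma_n})$,
\[
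\log\E\exp\big(t_nM_n/\sqrt{\Gamma_n}\big)=\tfrac12\varsigma^2t_n^2+o(1+t_n^2).
\]
\end{lemme}

\begin{lemme}[Size of the local bias]\label{l:bias}
Under \A{T$_s$}, $|B_\gamma|\le C\gamma^{s/2}V$, with $C$ proportional to the sum of the two norms in \A{T$_s$}. If $s\le3$, the function $B^0_\gamma(x):=\E\,\cR^\varphi_x(\sqrt\gamma\,\sigma(x)U)$ satisfies $|B_\gamma-B_\gamma^0|\le C\gamma^{(s+1)/2}w^3$.
\end{lemme}

\begin{lemme}[Cancellation of the bias]\label{l:canc}
Assume \A{D} and \A{T$_s$}, with $s\in(2,3]$ and $1/s<\theta\le1/(s-1)$. Then $\sum_{k\le n}B_{\gamma_k}(X_{k-1})$ is negligible.
\end{lemme}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\varphi^2\le CV$, the term $\varphi(X_n)-\varphi(X_0)$ in \eqref{dec} is negligible by Lemma \ref{l:lyap}. Lemma \ref{l:bias} and \eqref{tail} with $\rho_k=k^{-\theta(s/2-1)}$ give, for all $N\ge1$ and $y\ge0$,
\begin{equation}\label{crude}
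\P\Big[\sum_{k\le N}|B_{\gamma_k}(X_{k-1})|>C\Gamma_N^{(s/2)}+y\Big]\le Ce^{-cy}.
\end{equation}
In case (a) we have $\Gamma_n^{(s/2)}=o(\sqrt{\Gamma_n})$, so the last sum in \eqref{dec} is negligible. In case (b) we may replace $s$ by $\min(s,3)$, and then either (a) or Lemma \ref{l:canc} applies. In both cases $\sqrt{\Gamma_n}Z_n+M_n$ is negligible.

Lemma \ref{l:mart} with constant $t_n$ shows that $M_n/\sqrt{\Gamma_n}$ converges in law to $\mathcal N(0,\varsigma^2)$. So does $Z_n$, by negligibility with $a_n=1$. Now let $a_n\to\infty$ with $a_n=o(\sqrt{\Gamma_n})$. Lemma \ref{l:mart} with $t_n=ta_n$, $t\in\R$, and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} give
\[
a_n^{-2}\log\P[\pm M_n\ge xa_n\sqrt{\Gamma_n}]\to-x^2/(2\varsigma^2),\qquad x>0.
\]
By negligibility, $a_n^{-2}\log\P[\pm Z_n\ge a_n]\to-1/(2\varsigma^2)$.

If \eqref{main} failed for some $\eps$, there would be a sign, a subsequence and numbers $a_n=o(\sqrt{\Gamma_n})$ converging in $[0,\infty]$, along which
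\[
\Big|\frac{\log\P[\pm Z_n\ge a_n]}{\log\bar\Phi(a_n/\varsigma)}-1\Big|>\eps .
\]
A finite limit contradicts the convergence in law. An infinite limit contradicts the previous paragraph, after setting $a_n=\Gamma_n^{1/4}$ off the subsequence. This proves \eqref{main}, and \eqref{conc} follows from $\bar\Phi(x)\le\frac12e^{-x^2/2}$.

Finally $|\cA\varphi|\le Cw$, so $Z_n^2\le C\sum_{k\le n}\gamma_kV_{k-1}$, and \eqref{lyap} gives $\P[|Z_n|\ge a]\le Ce^{C\Gamma_n-ca^2}$. This yields the last assertion for bounded $n$, and for $a\ge K\sqrt{\Gamma_n}$ with $K$ large. In the remaining cases, apply \eqref{conc} with $\eps=1/2$ at the level $\min(a,\eta\sqrt{\Gamma_n})$.
\end{proof}

\section{Proofs of technical lemmas}\label{s:tech}
\subsection{One-step and Lyapunov estimates}
For a function $h$, put
\[
L^h_\gamma(\lambda,x)=\log\E\exp\big(\lambda[h(F_\gamma(x,U))-P_\gamma h(x)]\big).
\]

\begin{lemme}\label{l:step}
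Let $h\in\cC^1$ with $|\nabla h|\le Cw$. There is $\lambda_h>0$ such that the following hold.
\begin{itemize}
\item[(i)] $0\le L^h_\gamma(\lambda,x)\le C\lambda^2\gamma V(x)$ for $|\lambda|\le\lambda_h$.
\item[(ii)] As $\gamma\to0$, $2L^h_\gamma(\lambda,x)/(\lambda^2\gamma)\to|\sigma^*\nabla h|^2(x)$, uniformly for $0<|\lambda|\le\lambda_h$ and $x$ in a compact set.
\item[(iii)] If $h\in\cC^2$ has a bounded Hessian, then $\sup_x|P_\gamma h-h-\gamma\cA h|(x)/V(x)=o(\gamma)$.
\end{itemize}
\end{lemme}

\begin{proof}
Let $\Delta=h(F_\gamma(x,U))-P_\gamma h(x)$ and $T=1+|U|$. Comparing with $h(x+\gamma b(x))$ gives $|\Delta|\le C\sqrt\gamma\,w(x)T+C\gamma T^2$. Fix $\kappa>0$ with $\E[T^6e^{\kappa T^2}]<\infty$. For $\lambda_h$ small, Young's inequality gives $|\lambda\Delta|\le C\lambda^2\gamma w^2+\kappa T^2$. Hence, with $t=C\lambda^2\gamma w^2$,
\[
1\le\E e^{\lambda\Delta}\le1+\tfrac{\lambda^2}2\E[\Delta^2e^{|\lambda\Delta|}]\le1+te^t\le e^{2t}.
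\]
This is (i). On a compact set, the same bounds give $\E e^{\lambda\Delta}=1+\frac{\lambda^2}2\E\Delta^2+O(|\lambda|^3\gamma^{3/2})$. By dominated convergence, $\E\Delta^2/\gamma\to|\sigma^*\nabla h|^2$ uniformly there. This is (ii). For (iii), Taylor's formula shows that $\gamma^{-1}|P_\gamma h-h-\gamma\cA h|$ is at most $C(1+\gamma V)$ and tends to $0$ locally uniformly. Since $V\to\infty$ at infinity, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lyap}]
Apply (i) and (iii) to $h=V$. There are $k_0$ and $\lambda_1>0$ such that, for $k>k_0$ and $0\le\lambda\le\lambda_1$, we have $\alpha\gamma_k\le1$ and
\begin{equation}\label{onestep}
\E[e^{\lambda V_k}\mid X_0,U_1,\dots,U_{k-1}]\le\exp\Big(\lambda V_{k-1}-\lambda\gamma_k\big(\tfrac\alpha2V_{k-1}-\beta_V\big)\Big).
\end{equation}
We have $\max_{k\le k_0}V_k\le C(1+|X_0|^2+\sum_{k\le k_0}|U_k|^2)$. After decreasing $\lambda_1$, we may thus assume that $\exp(\lambda_1(1+\alpha\Gamma_{k_0})\max_{k\le k_0}V_k)$ is integrable.

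By \eqref{onestep} and Jensen's inequality, $u_k=\log\E e^{\lambda_1V_k}$ satisfies $u_k\le(1-\frac\alpha2\gamma_k)u_{k-1}+\lambda_1\beta_V\gamma_k$ for $k>k_0$. Hence $(u_k)$ is bounded. Since $\rho_k\le\rho_{k-1}$, \eqref{onestep} also shows that
\[
\exp\Big(\lambda_1\rho_nV_n+\lambda_1\sum_{k\le n}\rho_k\gamma_k\big(\tfrac\alpha2V_{k-1}-\beta_V\big)\Big),\qquad n\ge k_0,
\]
is a supermartingale, with initial mean bounded independently of $(\rho_k)$. This gives \eqref{lyap}, the case $n<k_0$ being immediate. Markov's inequality gives \eqref{tail}.
\end{proof}

We record two consequences of \eqref{tail}. There is $K$ such that, for every deterministic sequence $0\le\delta_k\to0$,
\begin{equation}\label{cons}
\P[\nu_n(V)>K]\le Ce^{-\Gamma_n},\qquad\frac1{\Gamma_n}\sum_{k\le n}\delta_k\gamma_kV_{k-1}\toexp0 .
\end{equation}
For the second, take $\rho_k$ proportional to $\sup_{i\ge k}\delta_i$.

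\subsection{The ergodic theorem and the martingale}
\begin{proof}[Proof of Lemma \ref{l:erg}]
\emph{Step 1: $\nu_n(\cA h)\toexp0$ if $h\in\cC^2$ has a bounded Hessian.} Write \eqref{dec} for $h$, with martingale $M_n^h$, and divide by $\Gamma_n$. The boundary term is controlled by Lemma \ref{l:lyap}, since $|h|\le CV$. The bias is controlled by Lemma \ref{l:step}(iii) and \eqref{cons}. The variable $\exp(\lambda M_n^h-\sum_{k\le n}L^h_{\gamma_k}(\lambda,X_{k-1}))$ has mean one. By Lemma \ref{l:step}(i), for $0<\lambda\le\lambda_h$,
\[
\P\big[|M_n^h|>\eps\Gamma_n,\ \nu_n(V)\le K\big]\le2e^{-(\lambda\eps-CK\lambda^2)\Gamma_n}.
\]
It remains to take $\lambda$ small.

\emph{Step 2: bounded $g$.} The set $\mathcal K$ of probability measures $\pi$ with $\pi(V)\le K$ and $|\pi(g)-\nu(g)|\ge\eps$ is weakly compact and does not contain $\nu$. The martingale problem for \eqref{sde} is well posed. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, a probability measure with $\pi(\cA h)=0$ for all $h\in\cC_c^\infty$ is therefore invariant, hence equal to $\nu$. So the open sets $\{\pi:|\pi(\cA h)|>1\}$, $h\in\cC_c^\infty$, cover $\mathcal K$. Extract a finite subcover and apply Step 1 and \eqref{cons}. Taking $g=\min(V,R)$ and letting $R\to\infty$, we also get $\nu(V)\le K$.

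\emph{Step 3: unbounded $g$.} Let $\chi$ be smooth and convex, with $\chi=0$ on $[0,1]$ and $\chi'=1$ on $[2,\infty)$. For $R\ge2\beta_V/\alpha$, the function $h=R\chi(V/R)$ has a bounded Hessian, and
\[
\cA h=\chi'(V/R)\cA V+\tfrac1{2R}\chi''(V/R)|\sigma^*\nabla V|^2\le-\tfrac\alpha2V\one_{V\ge2R}+C\one_{V\ge R},
\]
with $C$ independent of $R$. On $\{\nu_n(V)\le K\}$ we get $\nu_n(V\one_{V\ge2R})\le\frac2\alpha(|\nu_n(\cA h)|+CK/R)$. The bounded continuous function $g\min(1,2R/V)$ differs from $g$ by at most $CV\one_{V\ge2R}$. Take $R$ large and apply Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mart}]
Let $g=|\sigma^*\nabla\varphi|^2\le CV$, and set
\[
\Lambda_n(\lambda)=\sum_{k\le n}L^\varphi_{\gamma_k}(\lambda,X_{k-1}),\qquad
D_n=\sup_{0<|\lambda|\le\lambda_\varphi}\Big|\frac{2\Lambda_n(\lambda)}{\lambda^2\Gamma_n}-\varsigma^2\Big|.
\]
Lemma \ref{l:step}(i) gives $D_n\le C\nu_n(V)$. Fix $R$, and use Lemma \ref{l:step}(ii) on $\{V\le2R\}$ and (i) elsewhere. We find $\delta_k\to0$, and $C$ independent of $R$, such that
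\[
D_n\le|\nu_n(g)-\nu(g)|+\frac1{\Gamma_n}\sum_{k\le n}\delta_k\gamma_kV_{k-1}+C\nu_n\big((V-R)_+\big).
\]
Since $\nu((V-R)_+)\to0$ as $R\to\infty$, Lemma \ref{l:erg} and \eqref{cons} give $D_n\toexp0$.

Fix $p,\eps>0$. We use the Cauchy--Schwarz inequality, then \eqref{lyap} with $\rho_k$ equal to a constant multiple of $t_n^2/\Gamma_n$. For large $n$,
\[
\E e^{pt_n^2D_n}\le e^{p\eps t_n^2}+C\,\P[D_n>\eps]^{1/2}e^{Cpt_n^2}=e^{p\eps t_n^2}+o(1).
\]
Hence $\log\E e^{pt_n^2D_n}=o(1+t_n^2)$ for every $p>0$.

Let $\lambda=t_n/\sqrt{\Gamma_n}$, and let $p,q>1$ be conjugate exponents. Since $\E e^{\lambda'M_n-\Lambda_n(\lambda')}=1$ for $|\lambda'|\le\lambda_\varphi$, H\"older's inequality gives, for large $n$,
\[
\big(\E e^{-p\Lambda_n(\lambda/q)}\big)^{-q/p}\le\E e^{\lambda M_n}\le\big(\E e^{(p/q)\Lambda_n(q\lambda)}\big)^{1/p}.
\]
So $\log\E e^{\lambda M_n}$ lies between $\varsigma^2t_n^2/(2q)$ and $q\varsigma^2t_n^2/2$, up to $o(1+t_n^2)$. Let $q\downarrow1$.
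\end{proof}

\subsection{Remainders from Taylor's formula}
\begin{proof}[Proof of Lemma \ref{l:bias}]
Put $\beta=\min(s-2,1)$. Then
\begin{equation}\label{taylor}
|\cR^\varphi_y(\zeta)|\le C(w(y)+|\zeta|)|\zeta|^{2+\beta},\qquad|\nabla\cR^\varphi_y(\zeta)|\le C(w(y)+|\zeta|)|\zeta|^{1+\beta}.
\end{equation}
Define $B^0_\gamma$ by the formula of the statement for all $s$. We have $|B^0_\gamma|\le C\gamma^{s/2}w$. For $s\le3$ this follows from \eqref{taylor}. For $s>3$ one expands to third order and uses $\E U^{\otimes3}=0$.

With $x_t=x+t\gamma b(x)$,
\[
(B_\gamma-B^0_\gamma)(x)=\gamma\int_0^1\big\langle b(x),\,\E\nabla\varphi(x_t+\sqrt\gamma\,\sigma(x)U)-\nabla\varphi(x)\big\rangle\,dt .
\]
Since $\E U=0$, the expectation differs from $\nabla\varphi(x_t)$ by at most $C\gamma^{(1+\beta)/2}w(x)$. The quantity $\langle b(x),\nabla\varphi(x_t)-\nabla\varphi(x)\rangle$ is $O(\gamma w^3)$. It also equals
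\[
\langle b,\nabla\varphi\rangle(x_t)-\langle b,\nabla\varphi\rangle(x)+\langle b(x)-b(x_t),\nabla\varphi(x_t)\rangle=O(\gamma^\beta w^2).
\]
Therefore
\[
|B_\gamma-B_\gamma^0|\le C\gamma^{(3+\beta)/2}w^2+C\min(\gamma^2w^3,\gamma^{1+\beta}w^2).
\]
Both claims follow, because $2\ge(3+\beta)/2\ge1+\beta\ge s/2$.
\end{proof}

\subsection{Time reversal}
We first construct the functions $H_k$. Averaging $H_k$ over the last innovation with the endpoint frozen gives the bias. Averaging it with the starting point frozen gives a term of higher order.

\begin{lemme}[Lifting of the bias]\label{l:lift}
Assume \A{D} and \A{T$_s$} with $s\le3$. There are Borel functions $H_k$ on $\R^d\times\R^r$, vanishing for $v\notin\cO$, such that
\begin{itemize}
\item[(i)] $|H_k(y,v)|\le C\gamma_k^{s/2}w(y)$;
\item[(ii)] $\int H_k(y,v)\,\mu(dv)=B^0_{\gamma_{k+1}}(y)$;
\item[(iii)] $\big|\int H_k(F_{\gamma_k}(x,v),v)\,\mu(dv)\big|\le C\gamma_k^{(s+1)/2}w(x)^2$.
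\end{itemize}
\end{lemme}

\begin{proof}
Write $\gamma=\gamma_k$ and $\tau=(\gamma_{k+1}/\gamma_k)^{1/2}$, which is bounded. By \A{D}, $\one_\cO(v)\,dv=\ell(v)\mu(dv)$ for a bounded Borel function $\ell$ vanishing outside $\cO$. Fix a probability density $\chi\in\cC_c^\infty(\cO)$, and define a vector field on $\R^r$ by
\[
\Xi(\zeta)=\frac{\tau^4}6\int_0^1(1-t)^3\,\E\big[D^3\chi(\zeta-t\tau U)[U,U,U]\;U\big]\,dt .
\]
Taylor's formula and the moment conditions in \A{I} give
\begin{equation}\label{div}
\dv\Xi(\zeta)=\E\chi(\zeta-\tau U)-\chi(\zeta)-\tfrac{\tau^2}2\Delta\chi(\zeta).
\end{equation}
Both $\Xi$ and $\dv\Xi$ are averages of translates of derivatives of $\chi$ of order at least $3$. They are therefore orthogonal to all polynomials of degree at most $2$. Their absolute moments of any order are bounded uniformly in $k$. Set
\begin{gather*}
\kappa(v,z)=\dv_v\big(\chi(v)\Xi(v+z)\big)=\langle\nabla\chi(v),\Xi(v+z)\rangle+\chi(v)\dv\Xi(v+z),\\
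K_v\psi=\chi(v)\,\E\psi(\tau U)-\int\psi(z)\kappa(v,z)\,dz .
\end{gather*}
Then $K_v=0$ for $v\notin\cO$, and $|K_v\psi|\le C\sup_z|\psi(z)|(1+|z|)^{-5}$. We claim that, for $\psi$ Borel and $\phi\in\cC^2(\R^r)$, both of polynomial growth,
\begin{equation}\label{two}
\int K_v\psi\,dv=\E\psi(\tau U),\qquad\int K_v\cR^\phi_v\,dv=0 .
\end{equation}
The first identity holds because $\int\kappa(v,z)\,dv=0$. For the second, integration by parts and \eqref{div} give
\[
\int\chi(v)\,\E\cR_v^\phi(\tau U)\,dv=\int\chi(v)\Big(\E\phi(v+\tau U)-\phi(v)-\tfrac{\tau^2}2\Delta\phi(v)\Big)dv=\int\phi\,\dv\Xi .
\]
On the other hand, $\kappa(v,\cdot)$ annihilates the Taylor polynomial of $\phi$ at $v$. With $\zeta=v+z$,
\[
\iint\cR^\phi_v(z)\kappa(v,z)\,dz\,dv=\iint\phi(\zeta)\big(\langle\nabla\chi(v),\Xi(\zeta)\rangle+\chi(v)\dv\Xi(\zeta)\big)\,dv\,d\zeta=\int\phi\,\dv\Xi .
\]
This proves \eqref{two}. Now define
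\[
H_k(y,v)=\ell(v)\,K_v\psi_y,\qquad\psi_y(z)=\cR^\varphi_y(\sqrt\gamma\,\sigma(y)z).
\]
Property (i) follows from \eqref{taylor}, and (ii) from the first identity in \eqref{two}.

For (iii), fix $x$ and let $\phi=\varphi(F_\gamma(x,\cdot))$. Let $v\in\cO$ and $y=F_\gamma(x,v)$. Since $F_\gamma(x,\cdot)$ is affine, $\cR^\phi_v(z)=\cR_y^\varphi(\sqrt\gamma\,\sigma(x)z)$. Moreover $w(y)\le Cw(x)$ and $|\sigma(y)-\sigma(x)|\le C\sqrt\gamma\,w(x)$. The gradient bound in \eqref{taylor} then gives
\[
|\psi_y(z)-\cR^\phi_v(z)|\le C\gamma^{(s+1)/2}w(x)^2(1+|z|)^5 .
\]
Apply $K_v$, integrate over $v\in\cO$, and use the second identity in \eqref{two}.
\end{proof}

\begin{lemme}[Backward Hoeffding inequality]\label{l:back}
There are $c_0,C>0$ with the following property. Let $m<n$, $n\ge3$, and $R\ge\log n$ with $R^2\max_{k>m}\gamma_k\le c_0$. Let $X'_m$ be independent of $(U_k)_{k>m}$, with a density bounded by $N$, and let $X'_k=F_{\gamma_k}(X'_{k-1},U_k)$ for $k>m$. Let $g_k$ be Borel functions with $|g_k|\le c_k$ and $\int g_k(y,u)\mu(du)=0$ for every $y$. Put
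\[
S=\sum_{k=m+1}^ng_k(X'_k,U_k),\qquad G=\Big\{|X'_n|\le2R,\ \max_{m<k\le n}|U_k|\le R\Big\}.
\]
Then, for all $\lambda\in\R$,
\[
\E[\one_Ge^{\lambda S}]\le N^{1/2}(4R)^{d/2}\exp\Big(C\Gamma_n+\lambda^2\sum_{k=m+1}^nc_k^2\Big).
\]
\end{lemme}

\begin{proof}
Let $m<k\le n$ and $|u|\le R$. If $c_0$ is small, $F_{\gamma_k}(\cdot,u)-\mathrm{id}$ has Lipschitz constant at most $1/2$. Hence $F_{\gamma_k}(\cdot,u)$ is a bi-Lipschitz bijection of $\R^d$. Its Jacobian is almost everywhere equal to
\[
J_k(x,u)=\det\Big(I+\gamma_kDb(x)+\sqrt{\gamma_k}\sum_ju^jD\sigma_{\cdot j}(x)\Big)>0,
\]
where the derivatives are set to $0$ at points where they do not exist. For a Borel function $\psi\ge0$, let
\[
Q_k\psi(x)=\int_{|u|\le R}J_k(x,u)\,\psi(F_{\gamma_k}(x,u))\,e^{2\lambda g_k(F_{\gamma_k}(x,u),u)}\,\mu(du).
\]
The change of variables $y=F_{\gamma_k}(x,u)$ and Hoeffding's lemma give
\[
\int Q_k\psi\,dx\le\int\psi(y)\int e^{2\lambda g_k(y,u)}\mu(du)\,dy\le e^{2\lambda^2c_k^2}\int\psi\,dy .
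\]
On $G$, let $\Pi=\prod_{k=m+1}^nJ_k(X'_{k-1},U_k)$. By the Markov property,
\begin{equation}\label{back1}
\E[\one_G\Pi e^{2\lambda S}]=\E\big[Q_{m+1}\cdots Q_n\one_{\{|\cdot|\le2R\}}(X'_m)\big]\le N(4R)^de^{2\lambda^2\sum c_k^2}.
\end{equation}

Next, for $|u|\le R$ and uniformly in $x$,
\[
J_k(x,u)^{-1}=1-\sqrt{\gamma_k}\sum_ju^j\Tr D\sigma_{\cdot j}(x)+O\big(\gamma_k(1+|u|^2)\big).
\]
Also $|\E[U\one_{|U|\le R}]|\le Ce^{-cR^2}\le C/n\le C\sqrt{\gamma_k}$. Hence $\E[\one_{|U|\le R}J_k(x,U)^{-1}]\le1+C\gamma_k$, and by iteration $\E[\one_G\Pi^{-1}]\le e^{C\Gamma_n}$. Together with \eqref{back1}, the Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:canc}]
Fix $1\le a=a_n=o(\sqrt{\Gamma_n})$ and $\eps>0$. We show that, for large $n$ and outside a rare event, the sum is at most $C\eps a\sqrt{\Gamma_n}$ in absolute value, with $C$ independent of $\eps$. The assumptions give $\theta<1$ and $\theta s/2<1$. In particular $\Gamma_n\asymp n^{1-\theta}$.

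\emph{Step 1: the first terms.} Let $m$ be the smallest integer with $\Gamma_m^{(s/2)}>\eps a\sqrt{\Gamma_n}$. Then $\Gamma_{m+1}^{(s/2)}\le\eps a\sqrt{\Gamma_n}+C$. By \eqref{crude} with $y=\eps a\sqrt{\Gamma_n}$, the terms with $k\le m+1$ satisfy the desired bound. We may thus assume $m+1<n$, and it remains to bound
\[
\sum_{k=m+1}^{n-1}B_{\gamma_{k+1}}(X_k).
\]
By the choice of $m$, $\eps a\sqrt{\Gamma_n}\le Cm^{1-\theta s/2}$. This implies $m\ge c_\eps n^{(1-\theta)/2}$. Since $\Gamma_n\ge cm^{1-\theta}$, it also implies $a^2m^{-\theta}\le C_\eps m^{1-\theta s}$. With $\delta=(\theta s-1)(1-\theta)/2>0$, we obtain
\begin{equation}\label{room}
a^2m^{-\theta}+\sum_{k>m}\gamma_k^s\le C_\eps m^{1-\theta s}\le C_\eps n^{-\delta}.
\end{equation}
Set $R=a\log n$. Then $R^2m^{-\theta}\to0$.

\emph{Step 2: a perturbation with a density.} On an enlarged probability space, let $\xi$ be uniform on $[0,1]^d$ and independent of everything else. Put $X'_m=X_m+e^{-L\Gamma_n}\xi$, and let $(X'_k)_{k\ge m}$ follow the scheme. The density of $X'_m$ is at most $N=e^{dL\Gamma_n}$.

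By \A{C2}, $\E|X'_k-X_k|^2\le(1+C\gamma_k)\E|X'_{k-1}-X_{k-1}|^2$. We can therefore fix $L$ so that, for large $n$,
\[
\P\Big[\max_{m\le k\le n}|X'_k-X_k|>e^{-\Gamma_n}\Big]\le e^{-\Gamma_n}.
\]
By Lemma \ref{l:lyap} and \A{I}, the probability that $|X_k|>R$ or $|U_k|>R$ for some $k\le n$ is at most $Cne^{-ca^2\log^2n}$. So the complement of
\[
\mathcal G=\big\{|X_k|\le R,\ |U_k|\le R,\ |X'_k-X_k|\le e^{-\Gamma_n}\ \text{ for } m\le k\le n\big\}
\]
is rare. We have $B^0_\gamma(x)=\E\varphi(x+\sqrt\gamma\,\sigma(x)U)-\varphi(x)-\frac\gamma2\Tr(\Sigma D^2\varphi)(x)$. Hence, on $\mathcal G$,
\begin{equation}\label{pert}
\sum_{k=m+1}^{n-1}\big|B^0_{\gamma_{k+1}}(X_k)-B^0_{\gamma_{k+1}}(X'_k)\big|\le CnRe^{-(s-2)\Gamma_n}\to0 .
\end{equation}

\emph{Step 3: two martingales.} Choose $C_1\ge2$ such that $|F_{\gamma_k}(x,v)|\le C_1R$ whenever $|x|\le2R$ and $v\in\cO$. Put $\bar H_k(y,v)=H_k(y,v)\one_{|y|\le C_1R}$ and
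\begin{gather*}
g_k(y,u)=\bar H_k(y,u)-\int\bar H_k(y,v)\,\mu(dv),\\
e_k=\int\bar H_k(F_{\gamma_k}(X'_{k-1},v),v)\,\mu(dv),\qquad d_k=\bar H_k(X'_k,U_k)-e_k .
\end{gather*}
The $d_k$ are martingale increments. By Lemma \ref{l:lift}, $|g_k|$ and $|d_k|$ are bounded by $c_k=CR\gamma_k^{s/2}$, and on $\mathcal G$,
\begin{equation}\label{split}
B^0_{\gamma_{k+1}}(X'_k)=d_k-g_k(X'_k,U_k)+e_k,\qquad|e_k|\le C\gamma_k^{(s+1)/2}V_{k-1}.
\end{equation}
By \eqref{room}, $\mathsf v:=\sum_{k>m}c_k^2\le C_\eps a^2n^{-\delta}\log^2n=o(a^2)$. Azuma's inequality bounds $|\sum d_k|$ by $C\sqrt{\Gamma_n\mathsf v}$ outside an event of probability $2e^{-\Gamma_n}$.

Apply Lemma \ref{l:back} with $g_n=0$ and $\lambda=\pm(\Gamma_n/\mathsf v)^{1/2}$. Its right-hand side is then at most $e^{C\Gamma_n}$, and $\mathcal G\subset G$. By Markov's inequality, $|\sum g_k(X'_k,U_k)|\le C\sqrt{\Gamma_n\mathsf v}$ on $\mathcal G$, outside an event of probability $2e^{-\Gamma_n}$. Both sums are thus $o(a\sqrt{\Gamma_n})$ outside a rare event.

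\emph{Step 4: the remainders.} Let $\rho_k=\min(1,Rk^{-\theta(s-1)/2})$. For $k>m$ and $n$ large, the minimum is the second term, because $R^2m^{-\theta}\to0$. By Lemma \ref{l:bias} and \eqref{split}, on $\mathcal G$,
\[
\sum_{k=m+1}^{n-1}\Big(|e_k|+\big|(B_{\gamma_{k+1}}-B^0_{\gamma_{k+1}})(X_k)\big|\Big)\le CR\sum_{k=m+1}^n\gamma_k^{(s+1)/2}V_{k-1}\le C\sum_{k\le n}\rho_k\gamma_kV_{k-1}.
\]
Since $1/s<\theta<1$, we have $\sum_{k\le n}\rho_k\gamma_k\le Ca\,\Gamma_n^{((s+1)/2)}\log n=o(a\sqrt{\Gamma_n})$. By \eqref{tail} with $y=\eps a\sqrt{\Gamma_n}$, the last display is at most $C\eps a\sqrt{\Gamma_n}$ outside a rare event. Together with \eqref{pert} and Step 3, this completes the proof.
\end{proof}

\section{Regularity Results and Consequences}\label{s:reg}
In this section we assume uniform ellipticity:
\begin{itemize}
\item[\A{UE}] $\Sigma(x)\ge cI$ for some $c>0$ and all $x$.
\end{itemize}
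The weight $w$ in \A{T$_s$} allows us to solve the Poisson equation with no confluence condition and no further smoothness of the coefficients. The idea of following the flow of the drift is borrowed from Krylov and Priola \cite{KP}.

\begin{prop}\label{p:poisson}
Assume \A{C2}, \A{L$_V$} and \A{UE}. Then \A{U} holds. For $\beta\in(0,1)$ and $f\in\cC_w^\beta$, the equation $\cA\varphi=f-\nu(f)$ has a solution satisfying \A{T$_{2+\beta}$}, with both norms bounded by $C\|f\|_{\cC^\beta_w}$.
\end{prop}

\begin{proof}
Let $\|f\|_{\cC_w^\beta}=1$ and $\bar f=f-\nu(f)$. We have $\cA\sqrt V\le-\frac\alpha2\sqrt V+C$. Under \A{UE}, compact sets are petite for the skeleton chains. By \cite[Theorem 6.1]{MT}, the invariant measure is then unique and $|\E_x\bar f(Y_t)|\le Ce^{-ct}w(x)$.

So $\varphi(x)=-\int_0^\infty\E_x\bar f(Y_t)\,dt$ is continuous, $|\varphi|\le Cw$, and $\varphi(Y_t)-\int_0^t\bar f(Y_u)\,du$ is a martingale. On any ball, the equation $\cA u=\bar f$ with boundary values $\varphi$ has a solution, continuous up to the boundary and locally $\cC^{2,\beta}$ inside \cite[Theorem 6.13]{GT}. Optional stopping gives $u=\varphi$. Hence $\varphi$ is a classical solution.

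Fix $x_0$, let $x_t$ be the flow of $b$ through $x_0$, and set $u(t,y)=\varphi(x_t+y)$ for $|t|\le1$ and $|y|\le2$. Then
\[
\partial_tu+\tfrac12\Tr\big(\Sigma(x_t+y)D^2u\big)+\langle b(x_t+y)-b(x_t),\nabla u\rangle=\bar f(x_t+y).
\]
The coefficients are bounded and Lipschitz in $y$, uniformly in $t$ and $x_0$. The interior parabolic Schauder estimate requires no regularity in time \cite{Br,Li}. It gives
\[
\|u(0,\cdot)\|_{\cC^{2,\beta}(|y|\le1)}\le C\sup|u|+C\sup_{|t|\le1}\|\bar f(x_t+\cdot)\|_{\cC^{0,\beta}(|y|\le2)},
\]
where the H\"older norms include the supremum norm. The right-hand side is at most $Cw(x_0)$, so $\varphi\in\cC_w^{2+\beta}$. Finally, $\langle b,\nabla\varphi\rangle=\bar f-\frac12\Tr(\Sigma D^2\varphi)\in\cC_w^\beta$.
\end{proof}

\begin{theo}[H\"older and Lipschitz sources]\label{t:lip}
Assume \A{H} and \A{UE}. Let $f\in\cC_w^\beta$, $\beta\in(0,1]$, be nonconstant; for instance, $f$ may be any nonconstant $\beta$-H\"older function. Suppose that $\theta>1/(1+\beta)$, or that \A{D} holds and $\theta>1/(2+\beta)$. Then all the conclusions of Theorem \ref{t:main} hold for $Z_n=\sqrt{\Gamma_n}(\nu_n(f)-\nu(f))$, with $\varsigma^2=\nu(|\sigma^*\nabla\varphi|^2)$ and $\varphi$ given by Proposition \ref{p:poisson}.
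\end{theo}

\begin{proof}
The conditions on $\theta$ are strict, so we may decrease $\beta$ slightly and assume $\beta<1$. Since $\nu$ has full support and $\varphi$ is not constant, $\varsigma>0$. Apply Theorem \ref{t:main} with $s=2+\beta$.
\end{proof}

\section{Optimality of the Steps and of the Deviation Range}\label{s:opt}
Write $s=j+\beta\in(2,4]$ with $\beta\in(0,1]$. Let $\mathcal B_s$ be the Banach space of functions in $\cC^{j,\beta}(\R)$ supported in $[0,1]$. Its elements satisfy \A{T$_s$}.

\begin{theo}[Optimality]\label{t:opt}
In each case below there is a model with $d=r=1$, satisfying \A{H} and \A{UE}, with the stated property.
\begin{itemize}
\item[(a)] Let $\theta<1/(s-1)$. The innovations are symmetric Bernoulli, and $\sup_n|\E Z_n(\varphi)|=\infty$ for some $\varphi\in\mathcal B_s$.
\item[(b)] Let $\theta<1/s$. The innovations are Gaussian, and $\sup_n|\E Z_n(\varphi)|=\infty$ for some $\varphi\in\mathcal B_s$.
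\item[(c)] Let $\theta\le1/3$. The innovations are Gaussian, and \eqref{main} fails for $\varphi=\cos$.
\item[(d)] Let $\theta\in(0,1]$ and $\eta>0$. The innovations are Gaussian, and for some $\varphi\in\cC^{3,1}$,
\[
\liminf_n\Gamma_n^{-1}\log\P\big[|Z_n|\ge\eta\sqrt{\Gamma_n}\big]>-\eta^2/(2\varsigma^2).
\]
\end{itemize}
\end{theo}

In (a) and (b), $|Z_n|\le C\sqrt{\Gamma_n}$. Unbounded means therefore exclude every bound $\P[|Z_n|\ge a]\le Ce^{-ca^2}$, even restricted to $a\le\Gamma_n^{1/4}$. So the thresholds of Theorem \ref{t:main} cannot be lowered. Taking $s=2+\beta$ and $f=\cA\varphi$, neither can those of Theorem \ref{t:lip}. By (d), the sharp variance does not extend to deviations of order $\sqrt{\Gamma_n}$.

\begin{proof}
All the models satisfy \A{L$_V$} with $V=1+x^2$. Fix $\psi\in\cC_c^\infty((0,1))$ with $0\le\psi\le1$ and $\psi\not\equiv0$. By the Banach--Steinhaus theorem, it suffices in (a) and (b) to show that the linear forms $\varphi\mapsto\E Z_n(\varphi)$ are not uniformly bounded on $\mathcal B_s$.

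\smallskip
(a) For $j\ge1$, let $h_j=2^{-j}$, and let $\psi_j$ be $\psi$ transported affinely to $I_j=[\frac1{j+1},\frac1j]$. Its $i$-th derivative is $O(j^{2i})$. Take $\sigma=1$, $X_0=0$ and the Lipschitz drift
\[
b(x)=-\operatorname{sign}(x)(|x|-2)_++\sum_{j\ge1}h_j\psi_j(x)\sin(2\pi x/h_j).
\]
Let $n_0=0$, $n_j=\lceil4^{j/\theta}\rceil$, and $\gamma_k=h_j^2$ for $n_{j-1}<k\le n_j$. Then $\gamma_k\asymp k^{-\theta}$. Put
\[
T_j=\Gamma_{n_j}-\Gamma_{n_{j-1}}\asymp\Gamma_{n_j}\asymp h_j^{2-2/\theta},\qquad
\mathfrak m_j(f)=\frac1{T_j}\sum_{n_{j-1}<k\le n_j}\gamma_k\E f(X_{k-1}).
\]

Let $j$ be large, $h=h_j$ and $g(x)=\psi_j(x)\cos(2\pi x/h)$. The jumps $\pm h$ do not affect the cosine, so
\[
P_{h^2}g(x)=\tfrac12\big[\psi_j(x+h^2b(x)+h)+\psi_j(x+h^2b(x)-h)\big]\cos\big(2\pi x/h+2\pi hb(x)\big).
\]
This vanishes outside $I_j$. On $I_j$ we have $b=h\psi_j\sin(2\pi x/h)$. Taylor's formula and $2\sin^2t=1-\cos2t$ give, uniformly on $\R$,
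\[
h^{-2}(P_{h^2}g-g)=f_j-\pi\psi_j^2+O(hj^6),\qquad f_j:=\tfrac12\psi_j''\cos(2\pi x/h)+\pi\psi_j^2\cos(4\pi x/h).
\]
By telescoping, the $\mathfrak m_j$-mean of the left-hand side is $O(1/T_j)$.

Apply Proposition \ref{p:poisson} to $\psi_j^2$ with $\beta=1/2$. Then \eqref{dec} and Lemmas \ref{l:lyap} and \ref{l:bias} give
\[
|\mathfrak m_j(\psi_j^2)-\nu(\psi_j^2)|\le Cj^2(h^{1/2}+1/T_j).
\]
The density of $\nu$ is bounded below on $[0,1]$, so $\nu(\psi_j^2)\ge cj^{-2}$. Hence $\mathfrak m_j(f_j)\ge cj^{-2}$ for large $j$. Now take
\[
\varphi_j=-h^s\Big(\frac{\psi_j''\cos(2\pi x/h)}{4\pi^2}+\frac{\psi_j^2\cos(4\pi x/h)}{8\pi}\Big).
\]
Then $\|\varphi_j\|_{\mathcal B_s}\le Cj^4$ and $\cA\varphi_j=h^{s-2}(f_j+O(hj^6))$. Consequently
\[
\sqrt{\Gamma_{n_j}}\,\E Z_{n_j}(\varphi_j)-\sqrt{\Gamma_{n_{j-1}}}\,\E Z_{n_{j-1}}(\varphi_j)=T_j\,\mathfrak m_j(\cA\varphi_j)\ge cT_jh^{s-2}j^{-2}.
\]
A uniform bound on the linear forms would give $h^{s-1-1/\theta}\le Cj^6$. This is false when $\theta<1/(s-1)$.

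\smallskip
(b) Take $b(x)=-x$, $X_0\sim\mathcal N(0,1)$, $\gamma_k=k^{-\theta}$ and
\[
\Sigma(x)=2+\sum_{i\ge1}i^{-2}2^{-i}\cos(2^ix).
\]
This function is Lipschitz, with values in $[1,3]$. The functions $\varphi_j=2^{-js}\psi(x)\cos(2^jx)$ are bounded in $\mathcal B_s$. Expanding the products of trigonometric functions gives
\[
2^{js}\cA\varphi_j=\tfrac14j^{-2}2^{-j}(\psi''-4^j\psi)+\Theta_j .
\]
Here $\Theta_j$ is a linear combination of functions $\chi(x)e^{\mathrm i\xi x}$, with $\chi\in\{\psi,\psi',\psi'',x\psi,x\psi'\}$ and $|\xi|\ge2^{j-1}$. The moduli of its coefficients sum to $O(4^j)$.

Conditioning on the last step gives $|\E e^{\mathrm i\zeta X_k}|\le e^{-\gamma_n\zeta^2/2}$ for $1\le k\le n$, and this also holds for $k=0$. By Fourier inversion,
\[
|\E\chi(X_k)e^{\mathrm i\xi X_k}|\le C\big(e^{-\gamma_n\xi^2/8}+|\xi|^{-3}\big).
\]
Choose $j=j(n)$ with $2^j\asymp n^{\theta/2}\log n$. Then $\E\nu_n(\Theta_j)=O(2^{-j})$, while $\E\nu_n(\psi)\to\nu(\psi)>0$ by Lemma \ref{l:erg}. For large $n$,
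\[
|\E Z_n(\varphi_j)|\ge c\sqrt{\Gamma_n}\,j^{-2}2^{-j(s-1)}\ge c\,n^{(1-\theta s)/2}(\log n)^{-s-1}\to\infty .
\]

\smallskip
(c) Take $b(x)=-x$, $\sigma=\sqrt2$, $X_0=0$ and $\gamma_k=k^{-\theta}$, so that $\nu=\mathcal N(0,1)$. In Theorem \ref{t:LP},
\[
\mathfrak b=\nu\big(\tfrac12x^2\cos x+x\sin x-\tfrac12\cos x\big)=\tfrac12e^{-1/2}\ne0 .
\]
Hence $\P[Z_n\ge0]$ does not tend to $1/2$.

\smallskip
(d) By scaling $\varphi$, we may assume $\eta=1$. Take $b(x)=-x$, $\sigma=1$ and $X_0=0$. Let $\varphi'$ be smooth with values in $[0,1]$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Since $\nu=\mathcal N(0,\frac12)$, we have $\varsigma^2\le e^{-4}$, so $1/(2\varsigma^2)>27$.

Let $d\mathbb Q_n/d\P=\exp(4\sum_{k\le n}\sqrt{\gamma_k}U_k-8\Gamma_n)$. Under $\mathbb Q_n$, $(X_k)_{k\le n}$ is the scheme with drift $4-x$, and the corresponding invariant measure is $\nu'=\mathcal N(4,\frac12)$. Thus $\nu'(\cA\varphi)=-4\nu'(\varphi')\le-2$, and Lemma \ref{l:erg} gives $\mathbb Q_n[|Z_n|\ge\sqrt{\Gamma_n}]\to1$. Also $\mathbb Q_n[d\mathbb Q_n/d\P\le e^{12\Gamma_n}]\to1$. Therefore $\P[|Z_n|\ge\sqrt{\Gamma_n}]\ge\frac12e^{-12\Gamma_n}$ for large $n$.
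\end{proof}

\end{document}
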